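\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Sw}{\Sigma_\omega}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{stA}{Statement A (Theorem 1.1 in \cite{PT})}
\newtheorem*{thB}{Theorem B (Theorem 1.1 in \cite{Mc})}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Isoperimetric cones without symmetrization]{Isoperimetric cones without symmetrization\\ and without regularity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Pacella and Tralli on isoperimetric cones, as far as they are true. Their Saint-Venant principle follows in full from the coarea formula and one Cauchy--Schwarz inequality. Their rigidity theorem for constant mean curvature polar graphs is false as first stated: we give counterexamples in every dimension $N\ge3$ and a short proof of the corrected statement. Finally we show, by slicing along rays, that all cones close to an isoperimetric one are isoperimetric if and only if its first Neumann eigenvalue exceeds $N-1$, and that this condition can fail.
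\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to simplify the proofs of the three results announced in the abstract of \cite{PT}. One of them is proved here at full strength. The other two \emph{cannot} be proved at full strength, because they are false as stated. For each of these we give a counterexample and a short proof of the correct statement.

We write $n=N-1$ and $\beta=n/N$. A Lipschitz domain $\omega$ of the unit sphere $S^n\subset\R^N$ spans the cone $\Sw=\{r\theta: r>0,\ \theta\in\omega\}$, with vertex $O$. Regularity assumptions on the cone always refer to $\de\omega$. The \emph{sectors} are the sets $S_{\omega,R}=\Sw\cap B_R$, and $P_\omega$ is the perimeter relative to $\Sw$. The cone is \emph{isoperimetric} if every $E\subset\Sw$ with $0<|E|<\infty$ satisfies
\begin{equation}\label{iso}
P_\omega(E)\ge N\kappa^{1/N}|E|^{\beta},\qquad \kappa=|S_{\omega,1}|,
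\end{equation}
with equality only for sectors, up to null sets. Smooth convex cones other than half-spaces have this property \cite{LP}.

Let $\Gamma\subset\Sw$ be a bounded connected hypersurface with boundary on $\de\Sw\smallsetminus\{O\}$ and unit normal $\nu$. We call it a \emph{polar graph} if $\langle x,\nu\rangle>0$ on $\overline\Gamma$. The theorem displayed in the introduction of \cite{PT} is the following.

\begin{stA}
If $\omega$ is a $C^{1,1}$ domain strictly contained in a hemisphere, then every smooth polar graph, $C^{1,1}$ up to its boundary, which has constant mean curvature $H>0$ and meets $\de\Sw$ orthogonally is $\de B_{1/H}\cap\Sw$.
\end{stA}

Its proof uses a Minkowski formula of \cite{CP} in which a boundary term is missing. Following a remark of Ruiz and Sicbaldi, Pacella and Tralli withdrew the statement in \cite{PT2} and proved it under the extra hypothesis \eqref{glue} below, where $II$ is the second fundamental form of $\de\Sw$. We know of no counterexample in the literature. The nonspherical surfaces of \cite{IPW} come from minimization among all sets and need not be graphs, while bifurcation of graphs is raised as a possibility in \cite{IP}.

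\begin{theorem}\label{cmc}
Let $N\ge3$.
\begin{itemize}
\item[(i)] Let $\omega$ be a $C^2$ domain which is not a hemisphere. Let $\Gamma$ be a $C^3$ polar graph, $C^2$ up to its boundary, with constant mean curvature $H$ and orthogonal to $\de\Sw$. If
\begin{equation}\label{glue}
\int_{\de\Gamma}\langle x,\nu\rangle\, II(\nu,\nu)\ge0,
\end{equation}
then $\Gamma=\de B_{1/H}\cap\Sw$.
\item[(ii)] Statement A is false, even for smooth $\omega$ compactly contained in a hemisphere and for $\Gamma$ smooth up to its boundary.
\end{itemize}
\end{theorem}

Part (i) is \cite[Theorem 3.1]{PT2}. There it is derived from two Minkowski formulas, the classification of umbilical hypersurfaces, and \cite[Proposition 2.5]{PT}, which locates the center by an argument of \cite{RR} and a flow on the sphere. We use a single identity, which is a linear combination of those two formulas, and replace the rest by a remark on translations.

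The second result, \cite[Theorem 3.3]{PT}, asserts that cones close to an isoperimetric cone are isoperimetric. It was deduced from Statement A. Theorem \ref{open} shows that its conclusion holds exactly when the first nonzero Neumann eigenvalue $\lambda_1(\omega)$ exceeds $n$, and Theorem \ref{border} shows that this is a real restriction. The closest earlier work is that of Baer and Figalli \cite{BF} on almost convex cones. Like theirs, our argument combines compactness with a Poincar\'e inequality. But \cite{BF} and \cite{PT} need the existence of minimizers and the regularity theory for almost minimizers up to the boundary, and we need neither. Slicing was used to avoid regularity theory in $\R^N$ by Hensel and Laux \cite{HL}. We also borrow the classical truncation argument (see \cite{FMP}), Fuglede's expansion \cite{Fu}, and the comparison with half-spaces of \cite{RR}.

The third result, \cite[Theorem 4.5]{PT}, says that sectors are the only minimizers of the torsional energy in an isoperimetric cone. It is derived there from the P\'olya--Szeg\H o inequality for a conical symmetrization and its equality case. The more direct level set proofs of Talenti's type \cite{Ta}, such as the one in \cite{GMR} for $\R^N$, use the torsion equation and differentiate the distribution function. The proof of Theorem \ref{SV} needs none of this. It is one chain of inequalities, in the spirit of Maz'ya's use of the coarea formula \cite{Ma}.

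Section \ref{s2} contains the proof of Theorem \ref{cmc}, Section \ref{s3} treats perturbations of isoperimetric cones, and Section \ref{s4} the torsional energy. These three proofs are independent of each other. The longer counterexample in Section \ref{s5} is not used in any of them.

\section{Some results on polar graphs}\label{s2}

Both of our counterexamples live on thin bands. Write the points of $S^n$ as $(y\sin s,\cos s)$ with $y\in S^{n-1}$, and define $s_0\in(0,\pi/2)$ by $\sin^2s_0=(n-1)/n$. For small $\e>0$ let
\[
\omega_{a,\e}=\{a<s<a+\e\},\qquad a\in I=[s_0-\e,s_0].
\]
Since $n\ge2$, these are smooth connected domains, compactly contained in the upper hemisphere.

\begin{lemma}\label{band}
For small $\e$, the eigenfunctions of $\mu(a):=\lambda_1(\omega_{a,\e})$ are the products of one positive function $g_a(s)$ with the linear functions of $y$. Moreover $\mu$ is continuous on $I$ and $\mu(s_0-\e)>n>\mu(s_0)$.
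\end{lemma}

\begin{proof}
Separate variables. Spherical harmonics of degree $j$ in $y$ lead to the Neumann problem on $(a,a+\e)$ with weight $\sin^{n-1}s$ and potential $j(j+n-2)/\sin^2s$. For each $j$, all eigenvalues but the lowest are at least $c\e^{-2}$. The lowest is $0$ for $j=0$ and at least $2n$ for $j\ge2$. For $j=1$ it is simple, continuous in $a$, and lies strictly between $(n-1)/\sin^2(a+\e)$ and $(n-1)/\sin^2a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cmc}]
(i) Let $A=d\nu$ and $B=H\,\mathrm{Id}-A$, so that $B$ is the differential of $Hx-\nu$ on $\Gamma$. It is symmetric and trace-free, and it is divergence-free by the Codazzi equations. The field $x^T=x-\langle x,\nu\rangle\nu$ has covariant derivative $\mathrm{Id}-\langle x,\nu\rangle A$. Hence
\[
\dv_\Gamma(Bx^T)=\langle x,\nu\rangle|B|^2 .
\]
On $\de\Gamma$ the outer normal $\nu^\Sigma$ of the cone is the conormal of $\Gamma$. It is orthogonal to $x$ and to $\nu$, so $x^T$ is tangent to $\de\Gamma$. Differentiating $\langle\nu,\nu^\Sigma\rangle=0$ along $x^T$ and using $II(x,\cdot)=0$, we get
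$\langle Bx^T,\nu^\Sigma\rangle=II(x^T,\nu)=-\langle x,\nu\rangle II(\nu,\nu)$. Therefore
\[
\int_\Gamma\langle x,\nu\rangle|B|^2=-\int_{\de\Gamma}\langle x,\nu\rangle II(\nu,\nu)\le0 .
\]
Thus $B=0$, and $Hx-\nu$ is a constant vector $p$.

The radial projection $\Gamma\to\omega$ is open and closed, hence onto. So every ray of $\de\Sw$ meets $\de\Gamma$, and $\langle p,\nu^\Sigma\rangle=0$ on all of $\de\Sw\smallsetminus\{O\}$. This says that the distributional derivative $\de_p1_{\Sw}$ vanishes, so $\Sw$ is invariant under translation by $p$. Consequently $p\in\de\Sw$ and $\lambda(\Sw-p)=\Sw$ for all $\lambda>0$. If $p\ne O$, then $\de\Sw$ is $C^1$ near $p$, and letting $\lambda\to\infty$ shows that $\Sw$ is a half-space. This is excluded. So $Hx=\nu$, that is, $\Gamma=\de B_{1/H}\cap\Sw$.

(ii) We use a variant of the argument of Crandall and Rabinowitz \cite{CR}. Fix $\e$ as in Lemma \ref{band}. The graph $\{e^{u(\theta)}\theta:\theta\in\omega_{a,\e}\}$ has mean curvature $1$ and meets the cone orthogonally if and only if $u$ satisfies the Neumann condition and
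\[
M_a(u):=-\dv\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}+\frac{n}{\sqrt{1+|\nabla u|^2}}-ne^u=0 .
\]
Here $M_a(0)=0$ and $M_a'(0)=-\Delta-n$. Identify the bands by translating $s$, and let $\mathcal X$ be the space of $C^{2,1/2}$ functions which depend only on $(s,y_1)$ and satisfy the Neumann condition. In $\mathcal X$ the eigenvalue $\mu(a)$ is simple, with $L^2$-normalized eigenfunction $\varphi_a$ a positive multiple of $g_a(s)y_1$. Consider the system
\[
t^{-1}M_a(tv)=\ell v,\qquad \int_{\omega_{a,\e}}v^2=1,\qquad (v,\ell)\in\mathcal X\times\R,
\]
which extends smoothly to $t=0$. At $t=0$ it has the solution $(\varphi_a,\mu(a)-n)$, where its linearization is
\[
(w,k)\mapsto\Big((-\Delta-\mu(a))w-k\varphi_a,\ 2\int\varphi_aw\Big).
\]
By simplicity and the Fredholm alternative, this is an isomorphism onto the product of $\R$ with the $C^{1/2}$ functions of $(s,y_1)$. As $I$ is compact, the implicit function theorem continues the solution to small $t$, continuously in $(a,t)$. For small $t>0$ the number $\ell$ still has opposite signs at the two ends of $I$, so it vanishes at some $a$. Then $u=tv$ solves $M_a(u)=0$. It is not constant, because $v$ is close to $\varphi_a$, and it is smooth up to the boundary by Schauder theory.
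\end{proof}

\section{Isoperimetric cones and slicing}\label{s3}

In this section $N\ge3$. We use the class of domains of \cite{BF,PT}.

\begin{definition}
For $\eta,r_0>0$, $\Pi_+(\eta,r_0)$ consists of the domains $\omega\subset\subset S^n\cap\{x_N>\eta\}$ which satisfy an interior and an exterior ball condition of radius $r_0$ at every boundary point.
\end{definition}

\begin{theorem}\label{open}
Let $\omega$ be a $C^{1,1}$ domain compactly contained in $S^n\cap\{x_N>0\}$, and let $\Sw$ be isoperimetric. The following are equivalent:
\begin{itemize}
\item[(a)] $\lambda_1(\omega)>N-1$;
\item[(b)] whenever $\omega\in\Pi_+(\eta,r_0)$, every $\omega'\in\Pi_+(\eta,r_0)$ with $\de\omega'$ close enough to $\de\omega$ in the Hausdorff distance spans an isoperimetric cone.
\end{itemize}
\end{theorem}

It is convenient to normalize volume and perimeter by
\[
\vv(E)=|E|/\kappa,\qquad \pp(E)=P_\omega(E)/|\omega|,
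\]
so that \eqref{iso} reads $\pp\ge\vv^\beta$. A \emph{rival} is a set with $0<\vv<\infty$ and $\pp\le\vv^\beta$ which is not a sector. Dilations preserve rivals, and a cone is isoperimetric exactly when it contains none. We write $\fint$ for $|\omega|^{-1}\int_\omega$, also when integrating against a measure, and $\|w\|_2^2=\fint w^2$. From the theory of $BV$ functions we need only compactness, slicing and the chain rule \cite[Chapter 3]{AFP}.

The first lemma gives the cost of sending volume to infinity. Let $\gamma_*=N(|B_1|/2)^{1/N}$ be the isoperimetric constant of a half-space.

\begin{lemma}\label{infty}
Let $\omega$ be a $C^1$ domain. If $F_k\subset\Sw$, $|F_k|\to m<\infty$ and $F_k\to F$ locally in measure, then
\[
\liminf P_\omega(F_k)\ge P_\omega(F)+\gamma_*(m-|F|)^\beta .
\]
\end{lemma}

\begin{proof}
Fix $L,R>0$. By averaging over translations, for each $k$ there is a grid of cubes $Q$ of side $L$ with
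\[
\sum_QP_\omega(F_k\cap Q)\le P_\omega(F_k)+2N|F_k|/L .
\]
The cubes meeting $B_R$ contribute at least $P_\omega(F_k;B_R)$. Near any other cube, $\de\Sw$ is either absent or a graph whose slope tends to $0$ as $R\to\infty$. Flattening it gives $P_\omega(F_k\cap Q)\ge(\gamma_*-o_R(1))|F_k\cap Q|^\beta$. These cubes cover $F_k\smallsetminus B_{R+\sqrt NL}$, whose volume has limit at least $m-|F|$. Sum, use the subadditivity of $t^\beta$, and let $k$, $R$, $L$ tend to infinity in this order.
\end{proof}

The next proposition takes the place of regularity theory. It turns a rival close to a sector into a function on $\omega$.

\begin{proposition}\label{slice}
Suppose that $\pp\ge c\,\vv^\beta$ in each cone $\Sigma_{\omega_k}$, with a fixed $c>0$. Let $E_k\subset\Sigma_{\omega_k}$ be rivals with $\vv(E_k)=1$ and $\vv(E_k\smallsetminus B_1)\to0$. Then for large $k$ there is a nonconstant $f=f_k\in BV(\omega_k)$, with $0\le f\le2$, $\fint f=1$ and $\|f_k-1\|_2\to0$, such that
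\begin{equation}\label{key}
\fint\Big(f\sqrt{1-|\xi|^2}+\frac1n\,\xi\cdot Df\Big)\le\Big(\fint f^{1/\beta}\Big)^{\beta}
\end{equation}
for every Borel vector field $\xi$ on $\omega_k$ with $|\xi|\le1/2$.
\end{proposition}

\begin{proof}
We drop the index $k$.

\emph{Step I. We may assume $E\subset B_R$, with $R\to1$.} Let $m(r)=\vv(E\smallsetminus B_r)$, and suppose $m(1)>0$. For a.e.\ $r$,
\[
\pp(E\cap B_r)=\pp(E)+\tfrac2N|m'(r)|-\pp(E\smallsetminus B_r)\le1+\tfrac2N|m'(r)|-c\,m(r)^\beta .
\]
Since $m^{1/N}$ is monotone, there is such an $r$ in $(1,1+4m(1)^{1/N}/c)$ with $|(m^{1/N})'(r)|\le c/4$. If $m(r)=0$ we are done. Otherwise, as $m=m(r)$ is small,
\[
\pp(E\cap B_r)\le1-\tfrac c2m^\beta<1-m\le(1-m)^\beta .
\]
So $E\cap B_r$ is a rival, and we dilate it to have $\vv=1$.

\emph{Step II. Slicing.} For a.e.\ $\theta$ the set $E_\theta=\{r:r\theta\in E\}$ is a union of intervals with endpoints $r_1>r_2>\dots$; missing endpoints are taken to be $0$. Put
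\[
f=\int_{E_\theta}nr^{n-1}\,dr,\qquad V=\int_{E_\theta}Nr^n\,dr,\qquad e=r_1^n-f .
\]
Then $\fint V=1$ and $0\le e\le r_2^n$. Hence
\begin{equation}\label{ray}
\sum_ir_i^n\ge f+2e,\qquad V\le r_1^N=(f+e)^{1/\beta}\le f^{1/\beta}+\frac R\beta\,e .
\end{equation}
Let $\nu$ be the outer normal on $\de^*E\cap\Sw$ and $\nu_r$ its radial component. Extend functions and fields on $\omega$ to be constant along rays. Slicing and the Gauss--Green formula give, for bounded Borel $g$ and $\xi$,
\[
\int_{\de^*E\cap\Sw}g|\nu_r|=\int_\omega g\sum_ir_i^n,\qquad
-\int_{\de^*E\cap\Sw}\xi\cdot\nu=\frac1n\int_\omega\xi\cdot Df .
\]
Now integrate the inequality $\sqrt{1-|\xi|^2}\,|\nu_r|-\xi\cdot\nu\le1$ over $\de^*E\cap\Sw$. By \eqref{ray}, for $|\xi|\le1/2$,
\[
\fint\Big(f\sqrt{1-|\xi|^2}+\frac1n\,\xi\cdot Df\Big)+\sqrt3\fint e\ \le\ \pp(E)\ \le\ 1\ \le\ \Big(\fint f^{1/\beta}\Big)^\beta+\frac R\beta\fint e .
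\]
In the last step we used $\fint V=1$ and $(1-x)_+^\beta\ge1-x$ for $x\ge0$. Since $R/\beta\le3R/2<\sqrt3$ for large $k$, this proves \eqref{key}. If $f$ were constant, the choice $\xi=0$ would give $e=0$, and $E$ would be a sector.

Finally, comparing $(0,R)\smallsetminus E_\theta$ with an interval starting at $0$ gives $0\le R^n-f\le(R^N-V)^\beta$. As $\fint(R^N-V)\to0$, we get $\|f-1\|_2\to0$. Inequality \eqref{key} is homogeneous, so we may divide $f$ by its mean.
\end{proof}

\begin{lemma}\label{bv}
Let $w\in BV(\omega)$ satisfy $|w|\le C$, $\|w\|_2\le\tau\le1$ with $\tau>0$, and
\[
\fint\xi\cdot Dw\le C\Big(\fint|\xi|^2+\tau^2\Big)\qquad\text{for all Borel }\xi\text{ with }|\xi|\le1/4 .
\]
Then $z=w/\tau$ satisfies $\fint|Dz|+\fint|D(z^2)|\le C'$, with $C'$ depending only on $C$.
\end{lemma}

\begin{proof}
Write $Dw=\nabla w\,d\theta+D^sw$ and $G=\min(|\nabla w|,|\nabla w|^2)$. Take $\xi$ in the direction of $Dw$, of length $\delta\min(1,|\nabla w|)$ almost everywhere and of length $\delta$ on a null set carrying $D^sw$. For small $\delta=\delta(C)$ we obtain $\fint G+\fint|D^sw|\le C''\tau^2$. Now use
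\[
|\nabla w|/\tau\le1+G/\tau^2,\qquad |w||\nabla w|\le w^2+(1+C)G,
\]
and the chain rule $|D(w^2)|\le2|w||\nabla w|\,d\theta+2C|D^sw|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
(a)$\Rightarrow$(b). Suppose that $\omega_k\in\Pi_+(\eta,r_0)$, that $\de\omega_k\to\de\omega$, and that $\Sigma_{\omega_k}$ contains a rival $E_k$ with $\vv(E_k)=1$. We pass to subsequences freely.

We first recall why $\omega_k=\Phi_k(\omega)$ for diffeomorphisms $\Phi_k\to\mathrm{id}$ in $C^1$. The ball conditions bound the second derivatives of the signed distances $d_k$, $d$ in a fixed neighborhood of $\de\omega$. A uniform limit of $d_k$ is therefore $C^1$ there and has modulus $|d|$. So it is $\pm d$, and the sign is $+$, as one sees at the south pole. Thus $d_k\to d$, in $C^1$ near $\de\omega$. Move each point $x$ near $\de\omega$ along a fixed smooth transversal field until $d_k$ equals $d(x)$, and cut off the travel time away from $\de\omega$. By the implicit function theorem this defines $\Phi_k$.

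The map $r\theta\mapsto r\Phi_k(\theta)$ changes volumes and perimeters by factors $1+o(1)$. In particular $\pp\ge\frac12\vv^\beta$ in $\Sigma_{\omega_k}$. The preimages $F_k$ of $E_k$ converge locally to a set $F$. With $\gamma=N\kappa^{1/N}<\gamma_*$, Lemma \ref{infty} and \eqref{iso} give
\[
\gamma\kappa^\beta\ge P_\omega(F)+\gamma_*(\kappa-|F|)^\beta\ge\gamma|F|^\beta+\gamma_*(\kappa-|F|)^\beta .
\]
By subadditivity $|F|=\kappa$. Then $F$ attains equality in \eqref{iso}, so $F=S_{\omega,1}$ and $\vv(E_k\smallsetminus B_1)\to0$.

Proposition \ref{slice} now provides functions $f_k=1+w_k$ with $\tau_k=\|w_k\|_2>0$ and $\tau_k\to0$. Define $q$ by $\beta((1+w)^{1/\beta}-1)=w+q(w)w^2$. It is continuous on $[-1,1]$, and $q(0)=\frac1{2n}$. Since $x^\beta\le1+\beta(x-1)$, inequality \eqref{key} implies
\begin{equation}\label{quad}
\frac1n\fint\xi\cdot Dw_k\le\fint f_k\big(1-\sqrt{1-|\xi|^2}\big)+\fint q(w_k)w_k^2 .
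\end{equation}
Transport $z_k=w_k/\tau_k$ to $\omega$ by $\Phi_k$. By Lemma \ref{bv}, both $z_k$ and $z_k^2$ converge in $L^1(\omega)$. Hence $z_k\to z$ in $L^2$, with $\fint z=0$ and $\fint z^2=1$. For $Y\in C^1_c(\omega;T\omega)$ take $\xi=\tau_k\,d\Phi_k(Y)$ in \eqref{quad}, divide by $\tau_k^2$ and pass to the limit:
\[
\frac1n\fint Y\cdot Dz-\frac12\fint|Y|^2\le\frac1{2n}.
\]
The supremum over $Y$ gives $z\in H^1(\omega)$ and $\fint|\nabla z|^2\le n$. This contradicts (a).

(b)$\Rightarrow$(a). Let $\varphi$ be $C^1$ up to the boundary, with zero mean. For $E=\{r^n<1+t\varphi(\theta)\}$ we have
\[
\pp(E)-\vv(E)^\beta=\frac{t^2}{2n^2}\fint\big(|\nabla\varphi|^2-n\varphi^2\big)+o(t^2).
\]
So every isoperimetric cone has $\lambda_1\ge n$, as observed in \cite{IPW}. Suppose $\lambda_1(\omega)=n$. An eigenfunction $\varphi$ belongs to $C^1(\overline\omega)$, and we extend it to a $C^1$ function on $S^n$.

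The function $|\nabla\varphi|^2-n\varphi^2$ cannot vanish identically on $\de\omega$. Indeed $\nabla\varphi=0$ at the extrema of $\varphi|_{\de\omega}$, so we would get $\varphi=0$ and $\nabla\varphi=0$ on $\de\omega$. The extension of $\varphi|_\omega$ by zero would then be an eigenfunction of $S^n$ vanishing on an open set, which is impossible.

Choose a smooth field $Z$ with $\int_{\de\omega}(|\nabla\varphi|^2-n\varphi^2)\,Z\cdot\nu<0$, and let $\omega_t$ be the image of $\omega$ under its flow. This integral is the derivative at $t=0$ of $\int_{\omega_t}(|\nabla\varphi|^2-n\varphi^2)$, and the mean of $\varphi$ on $\omega_t$ is $O(t)$. Hence $\lambda_1(\omega_t)<n$ for small $t>0$, and $\Sigma_{\omega_t}$ is not isoperimetric. If $\omega\in\Pi_+(\eta,r_0)$, then $\omega$ and $\omega_t$ lie in $\Pi_+(\eta,r_0/2)$, so (b) fails.
\end{proof}

\begin{remark}
Smooth convex domains other than hemispheres satisfy (a) by \cite{Es}, so near them we recover the conclusion of \cite{BF}. The proof of (a)$\Rightarrow$(b) gives more. It suffices that $\omega$ be $C^1$ with $|\omega|<|S^n|/2$, and that $\omega'$ be its image under a diffeomorphism $C^1$-close to the identity.
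\end{remark}

\section{The Saint-Venant principle}\label{s4}

Here $N\ge2$. Let $\Omega\subset\Sw$ be \emph{sector-like}, that is, a bounded Lipschitz domain for which both $\Gamma=\de\Omega\cap\Sw$ and $\de\Omega\cap\de\Sw$ have positive area. Its torsional energy is
\[
\mathcal T_\omega(\Omega)=\min\Big\{-\frac{(\int_\Omega v)^2}{2\int_\Omega|\nabla v|^2}\ :\ 0\ne v\in W^{1,2}(\Omega),\ v=0\text{ on }\Gamma\Big\}.
\]
The minimum exists by the Poincar\'e inequality.

\begin{theorem}\label{SV}
If $\Sw$ is isoperimetric, then every sector-like domain satisfies
\[
\mathcal T_\omega(\Omega)\ge-\frac{|\Omega|^{1+2/N}}{2N(N+2)\kappa^{2/N}},
\]
with equality if and only if $\Omega$ is a sector. Thus the sector is the unique minimizer of $\mathcal T_\omega$ among domains of a given volume.
\end{theorem}

\begin{proof}
Let $v$ be a minimizer. We may replace it by $|v|$, and its extension by zero belongs to $W^{1,2}(\Sw)$. Put $\mu(t)=|\{v>t\}|$ and $m=\mu(0)\le|\Omega|$. By \eqref{iso}, the coarea formula and the Cauchy--Schwarz inequality,
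\begin{equation}\label{chain}
\begin{aligned}
N\kappa^{1/N}\int_\Omega v&=N\kappa^{1/N}\int_0^\infty\mu(t)\,dt\le\int_0^\infty\mu(t)^{1/N}P_\omega(\{v>t\})\,dt\\
&=\int_{\{v>0\}}\mu(v)^{1/N}|\nabla v|\le\Big(\int_{\{v>0\}}\mu(v)^{2/N}\Big)^{1/2}\Big(\int_\Omega|\nabla v|^2\Big)^{1/2}.
\end{aligned}
\end{equation}
Let $0<s<m$. The set $\{t>0:\mu(t)>s\}$ is an interval starting at $0$, and each $t$ in it satisfies $|\{0<v\le t\}|=m-\mu(t)<m-s$. Hence $|\{v>0,\ \mu(v)>s\}|\le m-s$, and
\[
\int_{\{v>0\}}\mu(v)^{2/N}\le\int_0^m\frac2Ns^{2/N-1}(m-s)\,ds=\frac N{N+2}\,m^{1+2/N}.
\]
Inserting this in \eqref{chain} proves the inequality. For $\Omega=S_{\omega,R}$ the function $R^2-|x|^2$ gives equality.

Conversely, equality forces $m=|\Omega|$ and equality in the first line of \eqref{chain}. So almost every set $\{v>t\}$ of positive measure is a sector. Letting $t\downarrow0$, we see that $\Omega$ is a sector up to a null set. Both sets are the interiors of their closures, so they coincide.
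\end{proof}

\section{A borderline isoperimetric cone}\label{s5}

It remains to show that condition (a) of Theorem \ref{open} is not automatic.

\begin{theorem}\label{border}
Let $N=3$. If $\e$ is small and $\lambda_1(\omega_{a,\e})=2$, then the band $\omega_{a,\e}$ spans an isoperimetric cone. Hence \cite[Theorem 3.3]{PT} is false.
\end{theorem}

Such values of $a$ exist by Lemma \ref{band}, and the second assertion follows from the first by Theorem \ref{open}. The limit problem as $\e\to0$ was solved by McGillivray.

\begin{thB}
Give the punctured plane the volume density $|x|^\alpha$ and the perimeter density $|x|^{\alpha'}$, where $\alpha-\alpha'+1>0$, $\alpha\le2\alpha'$, $\alpha(\alpha'+1)\le\alpha'^2$ and $(\alpha,\alpha')\ne(0,0)$. Then centered discs are, up to null sets, the only minimizers of perimeter with given volume.
\end{thB}

\begin{proof}[Proof of Theorem \ref{border}]
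Suppose that $\e_k\to0$, that $\omega_k=\omega_{a_k,\e_k}$ has $\lambda_1=2$, and that its cone contains a rival $E_k$ with $\vv(E_k)=1$. We pass to subsequences freely. Let $\psi$ be the longitude, and identify each band with $Q=(0,1)\times\R/2\pi\mathbb Z$ through $s=a+\e\sigma$. On $\omega_k$ we have $\sin s\to1/\sqrt2$. Thus, up to factors $1+o(1)$, the volume $\vv$ has element $3r^2\,dr\,d\sigma\,d\psi/2\pi$, and
\begin{equation}\label{thin}
\pp(E)=\frac1{2\pi}\int_{(0,\infty)\times Q}r^2\,\Big|\Big(D_r,\ \frac{D_\sigma}{\e_kr},\ \frac{\sqrt2\,D_\psi}r\Big)1_E\Big| .
\end{equation}

\emph{Step I. Convergence to the sector.} Fix a band $\omega'$ of small width $\delta$. When $\e_k<\delta$, reading a subset of $\Sigma_{\omega_k}$ in $\Sigma_{\omega'}$ changes $\vv$ by a bounded factor and multiplies $\pp$ by at most a constant. These bounds do not depend on $k$ or $\delta$. The cone $\Sigma_{\omega'}$ satisfies an interior cone condition, so the Sobolev inequality and scaling give $\pp\ge c\,\vv^{2/3}$ there. Hence the same holds in all $\Sigma_{\omega_k}$, with a uniform constant.

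By \eqref{thin}, $E_k$ converges locally to a set $F$ independent of $\sigma$. Let $\ell$ be the normalized volume lost at infinity. Lemma \ref{infty}, applied in $\Sigma_{\omega'}$, gives $(\ell|\omega'|)^{2/3}\le C|\omega'|$. Letting $\delta\to0$, we get $\ell=0$.

In the variable $x=r^{\sqrt2}e^{i\psi}$, the limit volume and perimeter are, up to constant factors, those of Theorem B with $\alpha=3/\sqrt2-2$ and $\alpha'=\sqrt2-1$. These exponents are admissible, with $\alpha(\alpha'+1)=\alpha'^2=3-2\sqrt2$. The set $F$ has the volume of $\{r<1\}$ and, by semicontinuity, no larger perimeter. So $F=\{r<1\}$, and Proposition \ref{slice} provides functions $f=f_k$ satisfying \eqref{key} with $n=2$.

\emph{Step II. Expansion to fourth order.} After a rotation, write $f=1+t\varphi+w$, where $\varphi=g(s)\cos\psi$ and $w$ is orthogonal to the constants and to both first eigenfunctions. We normalize $g(a_k)=1$. Since $g'(a_k)=0$, the differential equation for $g$ gives $g\to1$ and $g'\to0$ uniformly. Put
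\[
X=\tfrac12\nabla\varphi,\qquad h=1+t\varphi,\qquad \tau=t^2+\|w\|_2,
\]
so that $\tau>0$ and $\tau\to0$. We have $\fint X\cdot Dw=\fint\varphi w=0$ and $\fint|X|^2=\frac12\fint\varphi^2$. By symmetry, $\fint\varphi^3=\fint\varphi|X|^2=0$.

Take $\xi=tX+\zeta$ in \eqref{key}, with $|\zeta|\le1/4$. The left-hand side equals $1+\frac{t^2}4\fint\varphi^2$ plus
\begin{equation}\label{left}
\fint\Big(\frac{\zeta\cdot Dw}2-\frac{f|\zeta|^2}2-(t^2\varphi+tw)X\cdot\zeta-\frac{t^2w|X|^2}2-\frac{f|\xi|^4}8+O(|\xi|^6)\Big).
\end{equation}
Next write $\frac23f^{3/2}=\frac23h^{3/2}+h^{1/2}w+\tilde qw^2$, where $\tilde q$ is bounded and tends to $\frac14$ as $(t,w)\to0$. The right-hand side of \eqref{key} then equals $1+\frac{t^2}4\fint\varphi^2$ plus
\begin{equation}\label{right}
\fint\Big(\frac{t^4\varphi^4}{64}-\frac{t^2\varphi^2w}8+\tilde qw^2\Big)-\frac{t^4}{64}\Big(\fint\varphi^2\Big)^2+o(\tau^2).
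\end{equation}
So \eqref{left} is at most \eqref{right}. In particular $\fint\zeta\cdot Dw\le C(\fint|\zeta|^2+\tau^2)$. By Lemma \ref{bv}, $w/\tau$ converges in $L^2(Q)$ to a function $z$. This function is independent of $\sigma$, because $|D_\sigma(w/\tau)|(Q)=O(\e_k)$, and it has only Fourier modes of order at least $2$. Also $t^2/\tau\to T\ge0$, with $T+\|z\|_2=1$.

\emph{Step III. The limit inequality.} Let $e_\psi$ be the unit vector along the parallels, so that $X$ tends to $-(\sin\psi/\sqrt2)\,e_\psi$. Choose $\zeta=\tau Y(\psi)e_\psi$ with $Y$ smooth, divide by $\tau^2$, pass to the limit, and take the supremum over $Y$. We find that $z\in H^1$ and
\[
\fint\Big(\frac{(z'+\frac T2\sin2\psi)^2}4-\frac{Tz\sin^2\psi}4-\frac{T^2\sin^4\psi}{32}\Big)
\le\fint\Big(\frac{T^2\cos^4\psi}{64}-\frac{Tz\cos^2\psi}8+\frac{z^2}4\Big)-\frac{T^2}{256}.
\]
Write $z=b\cos2\psi+\tilde z$, with $\tilde z$ orthogonal to $\cos2\psi$. Since $\|\tilde z'\|_2^2\ge4\|\tilde z\|_2^2$, we obtain
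\[
0\ge\frac38b^2-\frac5{32}bT+\frac9{512}T^2+\frac34\|\tilde z\|_2^2
=\frac38\Big(b-\frac{5T}{24}\Big)^2+\frac{T^2}{768}+\frac34\|\tilde z\|_2^2 .
\]
Hence $T=0$ and $z=0$, which contradicts $T+\|z\|_2=1$.
\end{proof}

\end{document}
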